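\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\CC{{\cal C}}
\def\H{{\cal H}}
\def\X{{\cal X}}
\def\C{{\mathbb C}}
\def\de{\delta}
\def\ep{\epsilon}
\def\f{\varphi}
\def\Irr{\operatorname{Irr}}
\def\Rep{\operatorname{Rep}}
\def\Tr{\operatorname{Tr}}

\title{\bf A Converse to the Nuclearity Theorem\\ for Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a compact quantum group, not necessarily of Kac type. If its von
Neumann algebra is injective, we show that the number of irreducible summands
of any representation is at most the reduced norm of its character. As a
consequence, $H$ is coamenable if and only if its von Neumann algebra is
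injective and the number of irreducible summands of $u^{\otimes n}$ has
exponential growth rate $\dim u$ for every self-conjugate representation $u$.
If $H$ is nuclear, it suffices to check the growth condition on any one term
of a canonical decreasing chain of Hopf subalgebras.
\end{abstract}

\section{Introduction}
Doplicher, Longo, Roberts and Zsid\'o \cite{DLRZ} proved that nuclearity
passes in both directions between a $C^*$-algebra and its fixed-point algebra
under a compact quantum group with faithful Haar state and bounded counit.
They deduced that such a quantum group, now called coamenable, is nuclear.
For duals of discrete groups the converse is Lance's theorem \cite{L}. Ruan
\cite{R} extended it to the Kac case, where injectivity of the von Neumann
algebra is already enough, and So\l tan and Viselter \cite{SV} conjectured that
the Kac assumption can be removed.

The general results in this direction add an analytic hypothesis that
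substitutes for the tracial Haar state. This is a character or a tracial state
on the reduced $C^*$-algebra \cite{T,NV,A}, or a conditional expectation of a
special kind \cite{SV}.

In this note we obtain a consequence of injectivity that needs no such
hypothesis. If $b(u)$ is the number of irreducible summands of a
representation $u$, counted with multiplicity, and $\chi_u$ is its character,
then injectivity implies
\[
b(u)\le\|\chi_u\|\ .
\]
Both sides depend only on the fusion rules. For the dual of a discrete group
this is Kesten's condition.

It follows that coamenability is equivalent to injectivity together with the
condition
\[
\lim_n b(u^{\otimes n})^{1/n}=\dim u\quad\text{for every self-conjugate }u\ ,
\]
which we call {\it maximal growth} (Theorem \ref{main}). Maximal growth is
automatic for group duals, amenable or not, so this extends Lance's theorem
to all compact quantum groups. It proves the conjecture of \cite{SV} whenever
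the dimensions of the irreducible representations grow subexponentially. We
also prove the conjecture for group-graded extensions of coamenable quantum
groups.

Nuclearity gives more. The failure of the Kac property generates a Hopf
subalgebra, and this construction can be iterated. A nuclear compact quantum
group is coamenable if and only if one of the resulting subalgebras has
maximal growth (Theorem \ref{nuclear}). This yields the converse of
\cite{DLRZ} for iterated extensions involving quantum groups of Kac type, and
for every quantum group whose representation category is that of a Hecke pair.

We do not decide whether nuclearity by itself forces the growth condition, so
the unrestricted converse of \cite{DLRZ} is not proved here.

Testing injectivity on the minimal norm of $\sum x_k\otimes\bar x_k$ goes back
to Connes and Haagerup \cite{C,H}. The growth of $b(u^{\otimes n})$ was studied,
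for groups and in other settings, by Coulembier, Ostrik and Tubbenhauer
\cite{COT}. The quotient of Kac type in Section 4 is that of \cite{S}.
\medskip

\noindent
{\bf Notation:}
\smallskip

For a compact quantum group $H$ we denote the comultiplication by $\de$, the
Haar state by $\f$, the dense Hopf $^*$-algebra by $\A$ and its counit by
$\ep$. The GNS space of $\f$ is $L^2$, with cyclic vector $\Omega$. The image
of $H$ in $B(L^2)$ is $H_r$, and $M=H_r''$. Norms of elements of $\A$ are
taken in $H_r$.

A representation of $H$ is a non-zero finite-dimensional unitary
representation $u=(u_{ij})\in B(\H_u)\otimes\A$. We put
$\chi_u=\sum_i u_{ii}$ and $u\otimes v=u_{13}v_{23}$. The set of irreducible
classes is $\Irr$, and $N_{ux}^y$ is the multiplicity of $y$ in $u\otimes x$.
The identity map is $\iota$, and the tensor product of $C^*$-algebras is the
minimal one.

\section{Basic Result}
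We recall some standard facts, for which we refer to \cite{NT}. Every
representation $u$ carries a positive invertible operator $\rho_u$ on $\H_u$.
These operators commute with intertwiners and satisfy
\[
\rho_{u\otimes v}=\rho_u\otimes\rho_v\, ,\qquad
\Tr\rho_u=\Tr\rho_u^{-1}=:d(u)\ .
\]
We always use a basis in which $\rho_u$ is diagonal, with entries $\rho_i$.
Then $\big((\rho_i/\rho_j)^{1/2}u_{ij}^*\big)$ is a unitary matrix, the
conjugate $\bar u$ of $u$. For $w$ irreducible,
\begin{equation}\label{orth}
\f(w_{ij}^*w_{ij})=\frac{\rho_i^{-1}}{d(w)}\, ,\qquad
\f(w_{ij}w_{ij}^*)=\frac{\rho_j}{d(w)}\ .
\end{equation}
The vector $\Omega$ is separating for $M$, and $w_{ij}\Omega$ and
$w_{ij}^*\Omega$ are eigenvectors of the modular operator $\nabla$. We denote
the modular conjugation by $J$. The quantum group is of Kac type if all
$\rho_u$ are equal to $1$, equivalently if $\f$ is a trace.

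We shall use that an injective von Neumann algebra is semidiscrete. Thus, if
$M$ is injective, the product map $a\otimes a'\mapsto aa'$ extends to a
representation of $M\otimes M'$ on $L^2$ \cite{EL,C,CE}.

Let $(P_s)_{s\in S}$ be mutually orthogonal projections on $L^2$ with sum $1$.
For $w\in\Irr$ define a matrix $A_w$ on $S\times S$ by
\[
A_w(t,s)=\begin{cases}0&\text{if }P_tw_{ij}P_s=0\text{ for all }i,j\, ,\\
1&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{basic}
Assume that $M$ is injective. For every finitely supported family of
non-negative numbers $(m_w)_{w\in\Irr}$ we have
\[
\sum_w m_w\le\Big\|\sum_w m_wA_w\Big\|\ ,
\]
where the norm is that of an operator on $\ell^2(S)$, possibly infinite.
\end{proposition}

\begin{proof}
For $w\in\Irr$ set
\[
T_w=\frac1{d(w)}\sum_{i,j}\rho_i^{-1/2}\rho_j^{1/2}\;w_{ij}\otimes Jw_{ij}J
\;\in\; M\otimes M'\subset B(L^2\otimes L^2)\ .
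\]
We claim that $T_w$ is a contraction. The matrices $(w_{ij})$ and $(Jw_{kl}J)$
are unitary. Hence so is the matrix $U$ with entry $w_{ij}\otimes Jw_{kl}J$ in
row $(i,k)$ and column $(j,l)$. The vectors
\[
\xi=d(w)^{-1/2}\sum_j\rho_j^{1/2}\,e_j\otimes e_j\, ,\qquad
\eta=d(w)^{-1/2}\sum_i\rho_i^{-1/2}\,e_i\otimes e_i
\]
have norm one, and $T_w$ is the slice of $U$ by the functional
$\langle\,\cdot\,\xi,\eta\rangle$. Thus $\|T_w\|\le1$.

By semidiscreteness, $\omega(a\otimes a')=\langle aa'\Omega,\Omega\rangle$
defines a state of $M\otimes M'$. For $x=w_{ij}$ the vector
$Jx\Omega=\nabla^{1/2}x^*\Omega$ is a positive multiple of $x^*\Omega$, so
(\ref{orth}) gives
\[
\omega(x\otimes JxJ)=\langle Jx\Omega,x^*\Omega\rangle
=\|x\Omega\|\,\|x^*\Omega\|=\frac{\rho_i^{-1/2}\rho_j^{1/2}}{d(w)}\ .
\]
Therefore
\[
\omega(T_w)=\frac1{d(w)^2}\sum_{i,j}\rho_i^{-1}\rho_j=1\, ,
\]
and the operator $T=\sum_wm_wT_w$ has norm at least $\sum_wm_w$.

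On the other hand, the block $(P_t\otimes1)T_w(P_s\otimes1)$ is a contraction,
and it vanishes when $A_w(t,s)=0$. For $\zeta,\zeta'\in L^2\otimes L^2$ we get
\[
|\langle T\zeta,\zeta'\rangle|\le\sum_{s,t}\sum_wm_wA_w(t,s)\,
\|(P_s\otimes1)\zeta\|\,\|(P_t\otimes1)\zeta'\|\ .
\]
The function $s\mapsto\|(P_s\otimes1)\zeta\|$ has $\ell^2$-norm $\|\zeta\|$,
and likewise for $\zeta'$. Hence $\|T\|\le\|\sum_wm_wA_w\|$.
\end{proof}

\section{Fusion Rules and Injectivity}
We call $H$ {\it coamenable} if $\ep$ is bounded for the norm of $H_r$. By
\cite{BMT} this holds if and only if $\f$ is faithful on $H$ and $\ep$ is
bounded for the norm of $H$. In that case $H=H_r$, and $H$ is nuclear by
\cite{DLRZ}.

Let $\Gamma_u$ be the operator on $\ell^2(\Irr)$ with matrix
$\Gamma_u(y,x)=N_{ux}^y$. The irreducible characters are orthonormal in $L^2$,
and $\f$ is faithful on the $C^*$-subalgebra of $H_r$ that they generate.
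Hence $\|\Gamma_u\|=\|\chi_u\|$. We shall use the Kesten criterion
(\cite{NT}, Theorem 2.7.10): $H$ is coamenable if and only if
$\|\chi_u\|=\dim u$ for all $u$.

\begin{proposition}\label{count}
If $M$ is injective, then $b(u)\le\|\chi_u\|$ for every representation $u$.
\end{proposition}

\begin{proof}
For $x\in\Irr$ let $P_x$ be the projection onto the span of the vectors
$x_{kl}\Omega$. A product $w_{ij}x_{kl}$ is a coefficient of $w\otimes x$.
Thus $P_yw_{ij}P_x=0$ unless $N_{wx}^y\ge1$, that is, $A_w\le\Gamma_w$
entrywise. If $m_w$ is the multiplicity of $w$ in $u$, Proposition
\ref{basic} gives
\[
b(u)=\sum_wm_w\le\Big\|\sum_wm_w\Gamma_w\Big\|=\|\Gamma_u\|=\|\chi_u\|\ .
\qedhere
\]
\end{proof}

Since $b(u\otimes v)\ge b(u)b(v)$ and $b(u)\le\dim u$, the limit
\[
\beta(u)=\lim_nb(u^{\otimes n})^{1/n}
\]
exists. Suppose that $u$ is self-conjugate, so that $\chi_u=\chi_u^*$. The
trivial representation occurs $\f(\chi_u^{2n})$ times in $u^{\otimes2n}$, and
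$\f(\chi_u^{2n})^{1/2n}\to\|\chi_u\|$ because $\f$ is faithful on $H_r$. Thus,
for any compact quantum group,
\begin{equation}\label{two}
\|\chi_u\|\le\beta(u)\le\dim u\ .
\end{equation}
We say that $H$, or $\A$, has {\it maximal growth} if $\beta(u)=\dim u$ for
every self-conjugate $u$.

\begin{theorem}\label{main}
Let $H$ be a compact quantum group. If $M$ is injective, then
$\|\chi_u\|=\beta(u)$ for every self-conjugate representation $u$.
Consequently $H$ is coamenable iff $M$ is injective and $H$ has maximal
growth.
\end{theorem}

\begin{proof}
Let $M$ be injective. Proposition \ref{count} gives
$b(u^{\otimes n})\le\|\chi_u\|^n$, so the first inequality in (\ref{two}) is
an equality. If $H$ also has maximal growth, then $\|\chi_u\|=\dim u$ for all
self-conjugate $u$. Applying this to $u=v\otimes\bar v$, whose character is
$\chi_v\chi_v^*$, we get $\|\chi_v\|=\dim v$ for all $v$. Hence $H$ is
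coamenable.

Conversely, let $H$ be coamenable. Then $H$ is nuclear, so $M$ is injective.
The outer terms in (\ref{two}) coincide, so $H$ has maximal growth.
\end{proof}

Let $D_n(u)$ be the largest dimension of an irreducible summand of
$u^{\otimes n}$. We say that $H$ has {\it subexponential dimensions} if
$D_n(u)^{1/n}\to1$ for every $u$. This puts no restriction on the number of
irreducible classes: for every group dual $D_n(u)=1$.

\begin{corollary}\label{subexp}
If $H$ has subexponential dimensions, then $H$ has maximal growth. Hence $H$
is coamenable iff $H$ is nuclear, iff $M$ is injective.
\end{corollary}

\begin{proof}
We have $b(u^{\otimes n})\ge(\dim u)^n/D_n(u)$, so Theorem \ref{main} applies.
Note also that nuclearity of $H$ implies injectivity of $M$.
\end{proof}

The first part of Theorem \ref{main} also excludes injectivity on the basis of
the fusion rules alone. For example, let $v$ be the fundamental representation
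of a free unitary quantum group and $u=v\oplus\bar v$. By \cite{B} we have
$\|\chi_u\|=2\sqrt2$, while $u\otimes x$ has three irreducible summands for
every non-trivial $x\in\Irr$, so that $\beta(u)=3$. The test is not sharp. For
the fundamental representation of a free orthogonal quantum group,
$\|\chi_u\|=\beta(u)=2$ whatever the dimension.

\section{The Modular Subalgebra and Nuclearity}
For a representation $u$ put
\[
R_u=u\,(\rho_u\otimes1)\,u^*\in B(\H_u)\otimes\A\ .
\]
These elements commute with intertwiners and satisfy
\begin{equation}\label{cocycle}
R_{u\otimes v}=(R_u)_{13}\;u_{13}\,(R_v)_{23}\,u_{13}^*\ .
\end{equation}
Let $\X$ be the unital $^*$-algebra generated by the entries of all the $R_u$.
It contains the entries of $R_u^{-1}$, which is a polynomial in $R_u$.

The {\it modular subalgebra} $\A^{(1)}$ is the smallest Hopf $^*$-subalgebra
of $\A$ containing $\X$. Iterating, we obtain a chain
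\[
\A=\A^{(0)}\supset\A^{(1)}\supset\A^{(2)}\supset\cdots\, ,\qquad
\A^{(k+1)}=(\A^{(k)})^{(1)}\ .
\]
If $H$ is of Kac type, then $\A^{(1)}=\C$.

\begin{lemma}\label{trace}
If $\ep$ is bounded on $\X$, then $H_r$ has a tracial state.
\end{lemma}

\begin{proof}
Extend the character $\ep|_\X$ to a state of $H_r$, with GNS representation
$\pi$ and cyclic vector $\xi$. Then $\pi(x)\xi=\ep(x)\xi$ for $x\in\X$, and
$(\iota\otimes\ep)(R_u)=\rho_u$. We suppress $\pi$ from the notation. By
(\ref{cocycle}), for $\eta\in\H_u$ and $\zeta\in\H_v$,
\[
u_{13}(R_v)_{23}u_{13}^*\,(\eta\otimes\zeta\otimes\xi)
=(R_u^{-1})_{13}R_{u\otimes v}\,(\eta\otimes\zeta\otimes\xi)
=\eta\otimes\rho_v\zeta\otimes\xi\ .
\]
Multiplying by $u_{13}^*$, we see that $R_v$ and $\rho_v\otimes1$ agree on the
vectors $\zeta\otimes u_{ij}^*\xi$. As $u$ varies, these span a dense
subspace. Thus $(\iota\otimes\pi)(v)$ commutes with $\rho_v\otimes1$ for every
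$v$.

It follows that the closed ideal $I\subset H_r$ generated by the entries of
the commutators $[v,\rho_v\otimes1]$ is proper. Let $q$ be the quotient map.
Since $(\iota\otimes\de)(v)=v_{12}v_{13}$, the map $(q\otimes q)\circ\de$
vanishes on $I$, and $H_r/I$ is a compact quantum group.

We have $q(v_{ij})=0$ unless $\rho_i=\rho_j$. Hence the matrix
$(q(v_{ij})^*)$ is the image of $\bar v$, and is unitary. Thus $H_r/I$ is
generated by unitary representations whose entrywise conjugates are unitary,
and so it is of Kac type. Its Haar state, composed with $q$, is a tracial
state.
\end{proof}

It is known that $H$ is coamenable if $H_r$ is nuclear and has a tracial state
(\cite{A}, building on \cite{NV,T}). Together with Lemma \ref{trace} this
gives the following.

\begin{proposition}\label{step}
If $H_r$ is nuclear and $\ep$ is bounded on $\A^{(1)}$, then $H$ is
coamenable. \qed
\end{proposition}

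\begin{theorem}\label{nuclear}
Let $H$ be a nuclear compact quantum group. Then $H$ has faithful Haar state
and bounded counit iff $\A^{(k)}$ has maximal growth for some $k\ge0$.
\end{theorem}

\begin{proof}
Necessity holds with $k=0$ by Theorem \ref{main}.

For sufficiency, note that $H_r$ is nuclear, being a quotient of $H$. Let $\B$
be a Hopf $^*$-subalgebra of $\A$. Since $\f$ is faithful on $H_r$, the
closure $B$ of $\B$ in $H_r$ is the reduced $C^*$-algebra of $\B$, and it acts
faithfully on $\overline{\B\Omega}$. Compression to this subspace annihilates
the coefficients of any irreducible representation not belonging to $\B$, by
Frobenius reciprocity. It therefore defines a conditional expectation of
$H_r$ onto $B$, and $B$ is nuclear.

Thus the closure $H^{(j)}$ of $\A^{(j)}$ in $H_r$ is a nuclear reduced compact
quantum group for each $j$. In particular its von Neumann algebra is
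injective. By Theorem \ref{main}, $H^{(k)}$ is coamenable. By Proposition
\ref{step}, coamenability of $H^{(j)}$ implies that of $H^{(j-1)}$. Hence
$H^{(0)}=H_r$ is coamenable, which is the assertion.
\end{proof}

\begin{corollary}\label{actions}
Let $H$ be a compact quantum group with faithful Haar state, and suppose that
some $\A^{(k)}$ has maximal growth. The following are equivalent:
\begin{itemize}
\item[(i)] the counit is bounded;
\item[(ii)] for every $C^*$-algebra $A$ and every injective homomorphism
$\alpha:A\to A\otimes H$ with
$(\alpha\otimes\iota)\circ\alpha=(\iota\otimes\de)\circ\alpha$, the algebra
$A$ is nuclear iff $A^\alpha$ is nuclear;
\item[(iii)] $H$ is nuclear.
\end{itemize}
\end{corollary}

\begin{proof}
Under (i) we have $\alpha\circ(\iota\otimes\ep)\circ\alpha=\alpha$, hence
$(\iota\otimes\ep)\circ\alpha=\iota$, and (ii) is the theorem of \cite{DLRZ}.
Taking $\alpha=\de$, which is injective with fixed-point algebra $\C$, we get
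(iii) from (ii). Finally (iii) implies (i) by Theorem \ref{nuclear}.
\end{proof}

The hypothesis of Corollary \ref{actions} is stable under the following kind
of extension. Let $p:\A\to\B$ be a surjective morphism onto the Hopf
$^*$-algebra of a compact quantum group of Kac type. Suppose that this quantum
subgroup is normal, so that
\[
\A_1=\{a\in\A\, ;\,(\iota\otimes p)\de(a)=a\otimes1\}
\]
is a Hopf $^*$-subalgebra. The square of the antipode sends $u$ to
$(\rho_u\otimes1)u(\rho_u^{-1}\otimes1)$, and it is trivial on $\B$. Hence
$(\iota\otimes p)(u)$ commutes with $\rho_u\otimes1$, and the entries of $R_u$
lie in $\A_1$. Therefore $\A^{(k+1)}\subset\A_1^{(k)}$ for all $k$. Since
maximal growth passes to Hopf $^*$-subalgebras, induction gives the next
statement.

\begin{corollary}
Suppose that, by dividing finitely many times by a normal quantum subgroup of
Kac type, one passes from $H$ to a quantum group of maximal growth. Then $H$
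is nuclear iff it is coamenable. \qed
\end{corollary}

\section{Hecke Pairs and Nuclearity}
Let $L$ be a totally disconnected locally compact group. For compact open
subgroups $K_1,K_2$, let $\CC(K_1,K_2)$ be the category of compactly supported
$K_1\times K_2$-equivariant bundles of finite-dimensional Hilbert spaces over
$L$. With convolution as tensor product these form a rigid $C^*$-2-category.
The tensor category $\CC(K,K)$ is the {\it category of the Hecke pair}
$K\subset L$, see \cite{KY,AV}. Its objects supported on $K$ form a copy of
$\Rep K$.

In the next statement nothing is assumed about the dimensions of the
representations of $H$. In particular $H$ need not be of Kac type.

\begin{proposition}
Suppose that the representation category of $H$ is unitarily monoidally
equivalent to $\CC(K,K)$. Then $\A^{(1)}$ is a union of finite-dimensional
Hopf $^*$-algebras. Consequently $H_r$ has a tracial state, and $H$ is nuclear
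iff it is coamenable.
\end{proposition}

\begin{proof}
We identify the two categories. An object $v$ of $\Rep K$ factors through a
finite quotient of $K$. Hence only finitely many irreducibles occur in its
tensor powers, and its coefficients generate a finite-dimensional Hopf
$^*$-algebra. It also follows that the norms $\|\rho_v^{\pm1}\|^n$ are bounded
in $n$, so $\rho_v=1$. It suffices to show that the entries of every $R_u$ are
coefficients of objects of $\Rep K$.

Fix $g\in L$ and put $K_1=K\cap gKg^{-1}$ and $K_2=g^{-1}K_1g$. Let
$x_i\in\CC(K,K_i)$ be the trivial line bundle on $K$. Let
$\theta\in\CC(K_1,K_2)$ be the trivial line bundle on $K_1g=gK_2$, which is an
invertible object. Then
\[
u=x_1\otimes\theta\otimes\bar x_2
\]
is the trivial line bundle on $KgK$. This factorization makes $u$ an
invertible bimodule between the algebra objects $a_1=x_1\otimes\bar x_1$ and
$a_2=x_2\otimes\bar x_2$. Both are supported on $K$. Let
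$l:a_1\otimes u\to u$ and $r:u\otimes a_2\to u$ be the module maps.

The functor $v\mapsto\H_v$ is an exact tensor functor. Hence $\H_u$ is an
invertible bimodule between the algebras $\H_{a_1}$ and $\H_{a_2}$, and every
$\H_{a_2}$-linear map of $\H_u$ is left multiplication by an element of
$\H_{a_1}$. Now
\[
\rho_u\,r=r\,(\rho_u\otimes\rho_{a_2})=r\,(\rho_u\otimes1)\, ,
\]
so $\rho_u=l(\eta\otimes\,\cdot\,)$ for some $\eta\in\H_{a_1}$. Let $(e_k)$ be
an orthonormal basis of $\H_{a_1}$. Since $l$ is an intertwiner,
\[
R_u=\sum_{k,m}\langle\eta,e_m\rangle\;l(e_k\otimes\,\cdot\,)\otimes(a_1)_{km}\ .
\]
Thus the entries of $R_u$ are coefficients of $a_1$.

The bundles supported on $KgK$ correspond to the representations of $K_2$,
and for $v\in\Rep K$ the bundle $u\otimes v$ corresponds to $v|_{K_2}$. By
Frobenius reciprocity, every simple object supported on $KgK$ is contained in
some $u\otimes v$. As $R_v=1$, equation (\ref{cocycle}) gives
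$R_{u\otimes v}=(R_u)_{13}$. This proves the first assertion.

A character is contractive on each finite-dimensional $C^*$-algebra, so $\ep$
is bounded on $\A^{(1)}$. The remaining assertions follow from Lemma
\ref{trace}, Proposition \ref{step} and \cite{DLRZ}.
\end{proof}

\section{Graded Quantum Groups: the $W^*$-case}
A {\it grading} of $H$ by a discrete group $\Lambda$ is a surjection
$\deg:\Irr\to\Lambda$ such that $\deg y=\deg w\,\deg x$ whenever
$N_{wx}^y\ne0$. Let $\A_g$ be the span of the coefficients of the irreducibles
of degree $g$. Then $\A_e$ is a Hopf $^*$-subalgebra. For extensions of this
kind injectivity suffices, with no assumption on growth.

\begin{proposition}
Let $H$ be graded by $\Lambda$, and assume that $M$ is injective. Then
$\Lambda$ is amenable. If moreover $\A_e$ is coamenable, then $H$ is
coamenable.
\end{proposition}

\begin{proof}
Let $P_g$ be the projection onto $\overline{\A_g\Omega}$, and let $\lambda$ be
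the regular representation of $\Lambda$. For this decomposition
$A_w\le\lambda(\deg w)$ entrywise. Proposition \ref{basic} gives
$\|\sum_{g\in F}\lambda(g)\|=|F|$ for every finite $F\subset\Lambda$. Hence
$\Lambda$ is amenable, by Kesten's theorem.

It follows that $C^*_r(\Lambda)$ is a compact quantum group with faithful Haar
state and bounded counit. The unitary $W=\sum_gP_g\otimes\lambda(g)$ satisfies
\[
W(a\otimes1)W^*=a\otimes\lambda(g)\, ,\qquad a\in\A_g\ .
\]
It thus implements a coaction of $C_r^*(\Lambda)$ on $H_r$ which satisfies the
counit condition. The fixed-point algebra is the closure of $\A_e$.

Now let $\A_e$ be coamenable. By \cite{DLRZ} its closure is nuclear, and by
\cite{DLRZ} again so is $H_r$. For $w$ irreducible, the entries of $R_w$ are
linear combinations of products $w_{ij}w_{kl}^*$, which have degree $e$. Hence
$\A^{(1)}\subset\A_e$, and $H$ is coamenable by Proposition \ref{step}.
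\end{proof}

\end{document}
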